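\documentclass[11pt,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}
\usepackage{babel}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[Convex bodies are symmetric up to a logarithmic dilation]{Every convex body is symmetric up to a logarithmic dilation and a small loss of volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $n$-dimensional convex body $K$ with barycenter at the origin
satisfies $|K\cap(-\rho K)|\geq\exp(-Cne^{-c\rho})|K|$ for all $\rho\geq1$. The
simplex shows that this is optimal up to the values of the universal constants.
Hence the dilation needed to keep a fraction $e^{-\varepsilon n}$ of the volume
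has order $\log(1/\varepsilon)$, while the Milman--Pajor inequality gives
$1/\varepsilon$. The proof compares any two isotropic log-concave measures with
a dimension-free dilation. It also gives the exact order of the min-entropy
increment of an unbalanced log-concave sum.
\end{abstract}
\maketitle

Let $K$ be a convex body in $\R^{n}$ which is \emph{centered} (i.e.\ its
barycenter is the origin) and write $|K|$ for its volume. The reflected body
$-\rho K$ contains $K$ as soon as $\rho\geq n$, and for a simplex no smaller
dilation will do. How much of $K$ is covered by $-\rho K$ for smaller $\rho$? The
classical answer is the inequality of Milman and Pajor \cite{m-p},
\begin{equation}
|K\cap(-\rho K)|\geq\Big(\frac{\rho}{1+\rho}\Big)^{n}|K|,\label{eq:mp}
\end{equation}
in which the loss per dimension is about $1/\rho$. In this note we show that the
worst possible loss is in fact exponentially small in $\rho$:

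\begin{thm}\label{thm:main}
Let $K$ be a centered convex body in $\R^{n}$ and let $\rho\geq1$. Then
\[
|K\cap(-\rho K)|\geq\exp\big(-10^{5}\,n\,e^{-\rho/100}\big)\,|K|.
\]
On the other hand, if $K$ is a simplex and $1\leq\rho\leq(n-1)/2$, then for every
$z\in\R^{n}$
\[
|K\cap(z-\rho K)|\leq\exp\big(-n\,4^{-\rho-1}\big)\,|K|.
\]
\end{thm}

In particular, given $\varepsilon\in(0,1)$ and $\rho=100\log(10^{5}/\varepsilon)$,
the convex set $L=K\cap(-\rho K)$ satisfies
\[
L\subset K,\qquad|L|\geq e^{-\varepsilon n}|K|,\qquad-L\subset\rho L.
\]
So every convex body contains a body of almost the same volume radius whose
Minkowski asymmetry is $O(\log(1/\varepsilon))$. By the second part of the
theorem the logarithm cannot be improved.

The theorem solves, up to the constants, the version for unequal dilates of an
old problem on the K\"ovner--Besicovitch measure of symmetry (see \cite{gr}):

\begin{conjecture*}
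Among all convex bodies in $\R^{n}$ the quantity
$\max_{z}|K\cap(z-K)|/|K|$ is minimal for the simplex, where it has order
$(2/e)^{n}$.
\end{conjecture*}

We do not prove this conjecture, which concerns $\rho=1$. Our constants are far
from optimal (the simplex suggests $1$ in place of $1/100$), and the theorem
improves on \eqref{eq:mp} only once $\rho$ exceeds an absolute constant, about
$2000$. For $\rho=1$ Stein's bound $2^{-n}$ \cite{ste} was improved in
\cite{h-s-t-v,c-h-m-t}, and recently to $(16/27)^{n}$ by Fu and Li \cite{f-l}.
They also introduced a weighted measure of symmetry, defined by unequal dilates,
and related it to entropy increments of weighted sums.

The closest earlier work concerns the opposite range, where $\rho$ grows with
$n$. Eldan and Lehec \cite{e-l} bounded the expected norm of an isotropic
log-concave vector from above by that of a Gaussian vector, and Bizeul and Klartag
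\cite{b-k} obtained the reverse comparison; see also \cite{biz}. Combined with the
variance inequality \eqref{eq:quad} below, these comparisons show that
$-\rho K$ contains half of $K$ when $\rho\geq C\log n$. They give no information
for smaller $\rho$. As far as we know, no bound with a loss per dimension of
smaller order than $1/\rho$, uniformly in $n$, was available.

The idea of the proof is to give up exact comparison with a Gaussian vector.
We run Eldan's stochastic localization \cite{el} for a time of order $1/\rho$,
which does not depend on $n$, and allow a fraction $e^{-c\rho}$ of the
eigenvalues of the covariance to misbehave. This shows that a random point of $K$
is close to $-\rho K$ in the Euclidean norm. It need not be close in the gauge of
$K$, so the error has to be removed. We hide it under Gaussian noise, which
produces a new and smaller error, and repeat. In the limit the random point lies
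exactly in a random translate of $-\rho K$ that carries very little information
about the point. Finally, Pr\'ekopa's theorem moves the translate back to the
origin.

\subsubsection*{Generalizations}

The argument does not use that the two bodies are reflections of each other. A
random vector is \emph{isotropic} if it has mean zero and identity covariance.

\begin{thm}\label{thm:comp}
Let $X$ and $Y$ be isotropic log-concave random vectors in $\R^{n}$ and let
$V:\R^{n}\to[0,\infty]$ be convex and lower semicontinuous. Then for
$\rho\geq180$
\[
-\log\E\,e^{-V(X/\rho)}\leq\E\,V(Y)+10^{5}\,n\,e^{-\rho/100}.
\]
\end{thm}

For a random vector $X$ with density $f$ put
$h_{\infty}(X)=-\log\|f\|_{\infty}$. The problem of finding the best
dimension-linear bound for $h_{\infty}(aX+bX')-h_{\infty}(X)$, where $X,X'$ are
independent copies, is studied in \cite{f-l}. The previous theorem determines its
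order when one weight is small.

\begin{cor}\label{cor:ent}
Let $X,X'$ be independent and identically distributed log-concave vectors in
$\R^{n}$ and let $0<\varepsilon\leq10^{-3}$. Then
\[
h_{\infty}(X+\varepsilon X')-h_{\infty}(X)\leq
n\varepsilon\big(100\log(1/\varepsilon)+17000\big).
\]
If the coordinates of $X$ are independent exponential variables, the left hand
side equals $n\varepsilon\log(1/\varepsilon)/(1-\varepsilon)$.
\end{cor}

\subsection{Proof of the theorems}

Throughout, $G$ denotes a standard Gaussian vector in $\R^{n}$ and
$\|U\|_{2}=(\E|U|^{2})^{1/2}$. We write $U\preceq Y$ for the \emph{convex order},
i.e.\ $\E g(U)\leq\E g(Y)$ for all convex Lipschitz functions $g$. This forces
$\E U=\E Y$. By monotone convergence the inequality extends to all lower
semicontinuous convex $g\geq0$. If $\E Y=0$ then $\lambda Y\preceq\lambda'Y$ for
$0\leq\lambda\leq\lambda'$.

For square integrable $U$ and $Y$ the failure of the convex order is measured by
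the barycentric transport cost (compare \cite{g-r-s-t})
\[
d(U,Y):=\inf\big\{\|U-w(U)\|_{2}:\ w\text{ Borel},\ w(U)\preceq Y\big\}.
\]
It depends only on the two laws, it is homogeneous of degree one, and it vanishes
when $U\preceq Y$. Taking $w(U)=\E[Y|U]$ shows that $d(U,Y)\leq\|U-Y\|_{2}$ for any
coupling. Moreover,
\begin{equation}
d(U,Y)\leq d(U,U')+d(U',Y).\label{eq:tri}
\end{equation}
Indeed, let $w(U)\preceq U'$ and $w'(U')\preceq Y$. By Strassen's theorem
\cite{str} we may couple $U$ and $U'$ so that $\E[U'|U]=w(U)$. Then
$w''(U):=\E[w'(U')|U]$ satisfies $w''(U)\preceq Y$ and
$\|w(U)-w''(U)\|_{2}\leq\|U'-w'(U')\|_{2}$.

The first of the two main steps is the following Gaussian sandwich inequality,
proved in section \ref{sub:gs}. For every isotropic log-concave $X$ and every
integer $p\geq2$,
\[
\mbox{(G-S)}\qquad
d(G,9\sqrt{p}\,X)<5\sqrt{n}\,e^{-p/2},\qquad
d(X,9\sqrt{p}\,G)<10\sqrt{pn}\,e^{-p/2}.
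\]

The second step, proved in section \ref{sub:ic}, trades a Euclidean error for an
information cost. Here $I(X;Z)$ is the mutual information, i.e.\ the mean relative
entropy of the conditional law of $X$ given $Z$ with respect to the law of $X$.
Let $X$ be square integrable with mean zero, let $Y$ be isotropic and log-concave,
and suppose that $d(X,\lambda Y)<\delta\sqrt{n}$ for some $\lambda,\delta>0$. Then for
every integer $p\geq2$ there is a random vector $Z$ with $\E Z=0$ such that
\[
\mbox{(I-C)}\qquad
X-Z\preceq\big(\lambda+9\sqrt{p+2}\,\big)Y,\qquad
I(X;Z)\leq n\big(2\delta^{2}+30e^{-p}\big).
\]

To remove $Z$ we use an entropic form of the argument of Milman and Pajor. If $X$
is log-concave, $\E Z=0$, and $V\geq0$ is convex and lower semicontinuous, then
\begin{equation}
-\log\E\,e^{-V(X)}\leq\E\,V(X-Z)+I(X;Z).\label{eq:prek}
\end{equation}
To see this, set $\Phi(z)=\log\E\,e^{-V(X-z)}\in[-\infty,0]$. By Pr\'ekopa's theorem
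\cite{pr} the function $\Phi$ is concave, so $\Phi(0)\geq\E\,\Phi(Z)$. Let $\mu$ be
the law of $X$, let $\mu_{z}$ be its conditional law given $Z=z$, and let $D$ denote
relative entropy. The Gibbs variational principle gives
\[
\Phi(z)\geq-\int V(x-z)\,d\mu_{z}(x)-D(\mu_{z}\|\mu).
\]
Averaging over $z$ proves \eqref{eq:prek}.

Now let $X,Y,V$ and $\rho$ be as in Theorem \ref{thm:comp}, and put
$p=\lfloor\rho/90\rfloor\geq2$. We apply the second half of (G-S) to $X$ and the
first half to $Y$. By \eqref{eq:tri},
\[
d(X,81p\,Y)\leq d(X,9\sqrt{p}\,G)+9\sqrt{p}\;d(G,9\sqrt{p}\,Y)
<55\sqrt{pn}\,e^{-p/2}.
\]
Since $81p+9\sqrt{p+2}\leq90p\leq\rho$, (I-C) provides a vector $Z$ with mean zero
such that
\[
(X-Z)/\rho\preceq Y,\qquad
I(X;Z)\leq n(6050p+30)e^{-p}\leq6100\,n\,p\,e^{-p}.
\]
Finally,
\[
pe^{-p}\leq e\cdot\frac{\rho}{90}e^{-\rho/900}\cdot e^{-\rho/100}
\leq10\,e^{-\rho/100}.
\]
Hence \eqref{eq:prek}, applied to the function $V(\cdot/\rho)$, proves Theorem
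\ref{thm:comp}.

The lower bound in Theorem \ref{thm:main} is invariant under linear maps, so we may
assume that the uniform random point $X$ of $K$ is isotropic. For $\rho\geq180$ we
apply Theorem \ref{thm:comp} with $Y=-X$, taking $V=0$ on $-K$ and $V=\infty$
elsewhere. For $1\leq\rho<180$ the bound follows from \eqref{eq:mp}, because
$\log2<10^{5}e^{-1.8}$.

For the upper bound, realize the simplex as
\[
K=\Big\{x\in\R^{n+1}:\ x_{i}\geq0,\ \sum x_{i}=n+1\Big\}.
\]
Within its affine hull, the homothets of $K$ with ratio $-\rho$ are the sets
$\{x_{i}\leq b_{i}\text{ for all }i\}$ with $\sum b_{i}=(1+\rho)(n+1)$. The volume of
the intersection with $K$ is a log-concave and permutation invariant function of
$b$. It is therefore maximal when $b_{i}=1+\rho$ for all $i$. Let $X$ be uniform on
$K$ and put $s=(1+\rho)/(n+1)\leq1/2$. Then
\[
\mathbb{P}(X_{i}>1+\rho)=(1-s)^{n}\geq4^{-sn}\geq4^{-\rho-1}.
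\]
The $X_{i}$ are distributed as independent exponential variables conditioned on
their sum, so they are negatively associated \cite{j-p}. It follows that
\[
\mathbb{P}(X_{i}\leq1+\rho\text{ for all }i)\leq(1-4^{-\rho-1})^{n+1}
\leq\exp(-n\,4^{-\rho-1}),
\]
which completes the proof of Theorem \ref{thm:main}.

\subsection{Proof of the Gaussian sandwich inequality (G-S)}\label{sub:gs}

We need two known results. The first is the variance inequality
\begin{equation}
\Var\langle M\xi,\xi\rangle\leq8\|M\|_{HS}^{2},\label{eq:quad}
\end{equation}
valid for every isotropic log-concave vector $\xi$ and every symmetric matrix $M$.
It is due to Chen and Klartag \cite{c-k} for $M=I$ and to Letwin \cite{le} in general;
see also \cite{biz}. Its proof rests on the real Monge--Amp\`ere (toric
K\"ahler--Einstein) equation solved in \cite{b-b,ce-k}. Put
$T_{ijk}=\E\,\xi_{i}\xi_{j}\xi_{k}$ in an orthonormal basis. Apply the Cauchy--Schwarz
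inequality and \eqref{eq:quad} to $\E\,\xi_{i}(\langle M\xi,\xi\rangle-\tr M)$ with
$M=(T_{ijk})_{j,k}$. This gives
\begin{equation}
\sum_{j,k}T_{ijk}^{2}\leq8\qquad\text{for every }i.\label{eq:third}
\end{equation}
The second result is Harg\'e's theorem \cite{ha}. If $Q$ is positive definite and $\xi$
has density $e^{-\langle Qx,x\rangle/2}$ times a log-concave function, then
\begin{equation}
\xi-\E\xi\preceq Q^{-1/2}G.\label{eq:harge}
\end{equation}

We may assume that the law $\mu$ of $X$ has compact support. Indeed, truncating and
renormalizing approximates $X$ in $L^{2}$ by such isotropic log-concave vectors. By
\eqref{eq:tri} the cost $d$ is continuous under this approximation, and the constants
obtained below are strictly smaller than those in (G-S).

Let $B_{s}$ be a standard Brownian motion in $\R^{n}$. Following Eldan \cite{el}, consider
the random probability measures
\[
d\mu_{s}(x)\propto e^{\langle b_{s},x\rangle-\langle Q_{s}x,x\rangle/2}d\mu(x),
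\]
where $b_{0}=0$, $Q_{0}=0$ and
\[
db_{s}=A_{s}^{-1/2}dB_{s}+A_{s}^{-1}a_{s}\,ds,\qquad dQ_{s}=A_{s}^{-1}ds.
\]
Here $a_{s}$ and $A_{s}$ are the barycenter and the covariance matrix of $\mu_{s}$. By
It\^o's formula the density $F_{s}$ of $\mu_{s}$ with respect to $\mu$ satisfies
$dF_{s}(x)=F_{s}(x)\langle x-a_{s},A_{s}^{-1/2}dB_{s}\rangle$. Consequently
\[
da_{s}=A_{s}^{1/2}dB_{s},\qquad
dA_{s}=\sum_{k}A_{s}^{1/2}T_{k}A_{s}^{1/2}\,dB_{s}^{k}-A_{s}\,ds,
\]
where $T_{k}=(T_{ijk})_{i,j}$ is formed from the third moments of the isotropic
log-concave vector $A_{s}^{-1/2}(x-a_{s})$, $x\sim\mu_{s}$.

We claim that the process exists for all times and that
\begin{equation}
\E\tr A_{s}^{q}\leq n\,e^{7p^{2}s}\qquad\text{for }q=\pm p.\label{eq:moments}
\end{equation}
For positive $q$ this is Eldan's computation with \eqref{eq:third} as input. Let
$\lambda_{i}$ be the eigenvalues of $A_{s}$ and put $f(\lambda)=\lambda^{q}$. In an
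orthonormal eigenbasis the drift of $\tr A_{s}^{q}$ is
\[
-q\tr A_{s}^{q}+\frac{1}{2}\sum_{i,j,k}\lambda_{i}\lambda_{j}\,
\frac{f'(\lambda_{i})-f'(\lambda_{j})}{\lambda_{i}-\lambda_{j}}\,T_{ijk}^{2},
\]
the quotient being $f''(\lambda_{i})$ when $\lambda_{i}=\lambda_{j}$. For $x,y>0$ we have
\[
xy\,\frac{f'(x)-f'(y)}{x-y}=
\begin{cases}
p\sum_{m=1}^{p-1}x^{m}y^{p-m} & \text{if }q=p,\\[3pt]
p\sum_{m=0}^{p}x^{-m}y^{-(p-m)} & \text{if }q=-p.
\end{cases}
\]
By the arithmetic-geometric mean inequality both expressions are at most
$q(q-1)(x^{q}+y^{q})/2$. Hence, by \eqref{eq:third}, the drift is at most
\[
(4q^{2}-5q)\tr A_{s}^{q}\leq7p^{2}\tr A_{s}^{q}.
\]
Let $\tau_{m}$ be the first time that $\tr A_{s}^{2}+\tr A_{s}^{-2}$ reaches $m>2n$. The
coefficients of the equations for $(b_{s},Q_{s})$ are smooth functions of $(b_{s},Q_{s})$
and are bounded up to time $\tau_{m}$. So the solution exists up to that time, and
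$e^{-7p^{2}s}\tr A_{s}^{q}$ stopped at $\tau_{m}$ is a supermartingale. The case $p=2$ gives
$m\,\mathbb{P}(\tau_{m}\leq s)\leq2ne^{28s}$, so $\tau_{m}\to\infty$. Now
\eqref{eq:moments} follows from Fatou's lemma. Moreover, $\int g\,d\mu_{s}$ is a
martingale for every bounded $g$, so $\E\mu_{s}=\mu$.

Fix
\[
t=\frac{1}{20p}.
\]
Let $S_{s}$ be the matrix obtained from $A_{s}^{1/2}$ by moving each eigenvalue to the
nearest point of $[1/2,2]$. An eigenvalue $\lambda$ of $A_{s}$ contributes at most
$4(\lambda/4)^{p}$ to $\tr(A_{s}-4I)_{+}$, and at most
$4(\lambda/4)^{p}+(4\lambda)^{-p}$ to $\|A_{s}^{1/2}-S_{s}\|_{HS}^{2}$. Since
$4^{-p}e^{7p^{2}t}\leq e^{-p}$, \eqref{eq:moments} yields for $s\leq t$
\begin{equation}
\E\tr(A_{s}-4I)_{+}\leq4ne^{-p},\qquad
\E\|A_{s}^{1/2}-S_{s}\|_{HS}^{2}\leq5ne^{-p}.\label{eq:clip}
\end{equation}
The martingale $M_{s}=\int_{0}^{s}S_{r}\,dB_{r}$ therefore satisfies
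\begin{equation}
\|a_{t}-M_{t}\|_{2}\leq\sqrt{5tn}\,e^{-p/2},\qquad
\tfrac{1}{2}\sqrt{t}\,G\preceq M_{t}\preceq2\sqrt{t}\,G.\label{eq:mart}
\end{equation}
The first bound is It\^o's isometry. For the second, let $g$ be a convex Lipschitz
function, which after mollification has bounded second derivatives. Set
$u(s,x)=\E g(x+\kappa\sqrt{t-s}\,G)$. This function is convex in $x$, and It\^o's formula gives
\[
\E g(M_{t})-\E g(\kappa\sqrt{t}\,G)=
\frac{1}{2}\,\E\int_{0}^{t}\tr\big((S_{s}^{2}-\kappa^{2}I)\nabla^{2}u(s,M_{s})\big)ds.
\]
The right hand side is nonnegative for $\kappa=1/2$ and nonpositive for $\kappa=2$.

By Jensen's inequality $a_{t}\preceq X$. Thus \eqref{eq:tri} and \eqref{eq:mart} give
$d(\frac{1}{2}\sqrt{t}\,G,X)\leq\sqrt{5tn}\,e^{-p/2}$. Multiplying by
$2/\sqrt{t}=\sqrt{80p}<9\sqrt{p}$ we obtain
\[
d(G,9\sqrt{p}\,X)\leq\sqrt{20n}\,e^{-p/2},
\]
which proves the first half of (G-S).

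For the second half, recall that $Q_{t}=\int_{0}^{t}A_{s}^{-1}ds$. Matrix inversion is
operator convex, so
\[
Q_{t}^{-1}\leq\frac{1}{t^{2}}\int_{0}^{t}A_{s}\,ds\leq\frac{4}{t}I+R,\qquad
R:=\frac{1}{t^{2}}\int_{0}^{t}(A_{s}-4I)_{+}ds,
\]
and $\E\tr R\leq80pn\,e^{-p}$ by \eqref{eq:clip}. Let $G'$ and $G''$ be standard Gaussian
vectors, independent of each other and of the Brownian motion. We apply \eqref{eq:harge} to
$\mu_{t}$ and take expectations. Since centered Gaussian laws increase in the convex order
with their covariance, this gives
\[
X\preceq a_{t}+\sqrt{80p}\,G'+R^{1/2}G''.
\]
The right hand side differs in $L^{2}$ from $M_{t}+\sqrt{80p}\,G'$ by at most
\[
\Big(\frac{1}{2\sqrt{p}}+\sqrt{80p}\Big)\sqrt{n}\,e^{-p/2}\leq9.5\sqrt{pn}\,e^{-p/2}.
\]
Finally, by \eqref{eq:mart} and independence,
\[
M_{t}+\sqrt{80p}\,G'\preceq\sqrt{4t+80p}\;G\preceq9\sqrt{p}\,G.
\]
The second half of (G-S) now follows from \eqref{eq:tri}.

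\subsection{Proof of the information cost inequality (I-C)}\label{sub:ic}

Choose a map $w_{0}$ such that $w_{0}(X)\preceq\lambda Y$ and such that
$E_{0}:=X-w_{0}(X)$ satisfies $\|E_{0}\|_{2}^{2}\leq\delta^{2}n$. Let $G_{1},G_{2},\dots$
be standard Gaussian vectors, independent of each other and of $X$. By (G-S), applied to
$Y$ with $p+j$ in place of $p$, there are maps $w_{j}$ with
\[
w_{j}(G_{j})\preceq9\sqrt{p+j}\;Y,\qquad
\|G_{j}-w_{j}(G_{j})\|_{2}^{2}\leq25n\,e^{-p-j}.
\]
For $j\geq1$ put
\[
E_{j}=2^{-j}\big(G_{j}-w_{j}(G_{j})\big),\qquad Z_{j}=E_{j-1}-2^{-j}G_{j}.
\]
All these vectors have mean zero, and for every $m$
\[
X=w_{0}(X)+\sum_{j=1}^{m}2^{-j}w_{j}(G_{j})+\sum_{j=1}^{m}Z_{j}+E_{m}.
\]
Both series converge in $L^{2}$ and $E_{m}\to0$. Hence $Z:=\sum_{j\geq1}Z_{j}$ has mean
zero and
\[
X-Z=w_{0}(X)+\sum_{j\geq1}2^{-j}w_{j}(G_{j}).
\]

If $U_{j}\preceq\lambda_{j}Y$ with $\lambda_{j}>0$, then
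$\sum U_{j}\preceq(\sum\lambda_{j})Y$, whatever the dependence between the $U_{j}$. For
finite sums this is just the convexity of the test function, and it passes to limits in
$L^{1}$. By concavity of the square root, $\sum_{j\geq1}2^{-j}\sqrt{p+j}\leq\sqrt{p+2}$.
This proves the first assertion of (I-C).

For the second, note that $Z_{1},\dots,Z_{j-1}$ and $E_{j-1}$ are functions of
$X,G_{1},\dots,G_{j-1}$, and that $G_{j}$ is independent of these. Denote differential
entropy by $h$. Then
\begin{align*}
I(X;Z_{j}\,|\,Z_{1},\dots,Z_{j-1}) & \leq I(X,G_{1},\dots,G_{j-1};Z_{j})
=h(Z_{j})-h(2^{-j}G_{j})\\
 & \leq\frac{n}{2}\log\Big(1+\frac{4^{j}\|E_{j-1}\|_{2}^{2}}{n}\Big)
\leq\frac{4^{j}}{2}\|E_{j-1}\|_{2}^{2},
\end{align*}
where we used that Gaussian vectors maximize entropy for a given second moment. The last
expression is at most $2\delta^{2}n$ when $j=1$, and at most $50n\,e^{-p-(j-1)}$ when $j\geq2$.
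By the chain rule and the data processing inequality,
\[
I(X;Z_{1}+\dots+Z_{m})\leq2\delta^{2}n+\frac{50}{e-1}\,n\,e^{-p}
\leq n(2\delta^{2}+30e^{-p}).
\]
Mutual information is lower semicontinuous under convergence in law, so letting
$m\to\infty$ completes the proof of (I-C).

\subsection{Proof of the corollary}

The entropy increment is affinely invariant, so we may assume that $X$ is isotropic. Let
$f$ be its upper semicontinuous density and let $x_{0}$ be a point where $f$ is maximal. Put
\[
\rho=100\log(1/\varepsilon)+180,\qquad\theta=\varepsilon\rho.
\]
Then $\theta<1$, since $\varepsilon\leq10^{-3}$. The density
$g(z)=\E f(z-\varepsilon X')$ of $X+\varepsilon X'$ is continuous. By log-concavity,
\[
g\big((1-\theta)x_{0}\big)=\E f\big((1-\theta)x_{0}+\theta(-X'/\rho)\big)
\geq f(x_{0})\,\E\,e^{-V(-X'/\rho)},
\]
where $V=\theta\log(f(x_{0})/f)\geq0$. The entropy of a log-concave vector satisfies
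$h(X)\leq h_{\infty}(X)+n$ \cite{b-m}, which means that $\E V(X)\leq\theta n$. Theorem
\ref{thm:comp}, applied to the pair $(-X',X)$, now gives
\[
h_{\infty}(X+\varepsilon X')-h_{\infty}(X)\leq\theta n+10^{5}e^{-1.8}\,\varepsilon n
\leq n\varepsilon\big(100\log(1/\varepsilon)+17000\big).
\]
For standard exponential variables on the line, $X+\varepsilon X'$ has density
$(e^{-x}-e^{-x/\varepsilon})/(1-\varepsilon)$ on $x>0$. Its maximum is
$\varepsilon^{\varepsilon/(1-\varepsilon)}$, while the density of $X$ has supremum $1$. Taking
products proves the last assertion.

\end{document}
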